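\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\slope}{sl}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathsf{N}}

\title{Order Quasisymmetric Functions Distinguish Labeled Rooted Trees and Incidence Posets of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
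Hasebe and Tsujie showed that a rooted tree is determined by its order quasisymmetric function.
We extend this to rooted trees with any mixture of strict and weak edges, as conjectured by Aval, Djenabou and McNamara.
We also prove that every unrooted tree is determined by the order quasisymmetric function of its incidence poset.
\end{abstract}

{\footnotesize \textit{2020 MSC:} 06A11; 06A07, 05E05, 05C05, 05C60}

\section{Introduction}

A standard way to compare combinatorial objects is to compare generating functions attached to them, and one would like to know when this loses nothing.
Stanley \cite{Sta} asked whether a tree is determined by its \textbf{chromatic symmetric function}, the generating function of its proper colorings.
The question is still open; see \cite{OT} for recent progress.
This paper concerns the corresponding questions for posets, where order-preserving maps take the place of colorings.

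All posets and graphs are finite.
A \textbf{labeled poset} $(P,\omega)$ is a poset $P$ with a bijection $\omega\colon P\to\{1,\dots,|P|\}$.
An edge $u\lessdot v$ of its Hasse diagram is \textbf{strict} if $\omega(u)>\omega(v)$, and \textbf{weak} otherwise.
An isomorphism of labeled posets is a poset isomorphism preserving the kind of every edge.

\begin{definition}
The \textbf{$(P,\omega)$-partition generating function} is
\[
\Gamma(P,\omega,\x)\coloneqq\sum_{g}\prod_{v\in P}x_{g(v)},
\]
where $g\colon P\to\{1,2,\dots\}$ increases strictly along strict edges and weakly along weak edges.
If all edges are strict (resp.~weak), it is the \textbf{strict} (resp.~\textbf{weak}) \textbf{order quasisymmetric function} $\Gamma^{<}(P,\x)$ (resp.~$\Gamma^{\le}(P,\x)$).
We often omit $\x$.
\end{definition}

An \textbf{oriented tree} is a poset whose Hasse diagram is a tree.
It is a \textbf{rooted tree} if it has only one minimal element, and a disjoint union of rooted trees is a \textbf{rooted forest}.
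Hasebe and Tsujie \cite{HT} proved that $\Gamma^{<}$ distinguishes rooted trees, and more generally $(\N,\bowtie)$-free posets.
Zhou \cite{Zhou} gave a reconstruction procedure for rooted trees, and Liu and Weselcouch \cite{LW} extended the theorem to all series-parallel posets.
Two further extensions have been conjectured.

\begin{conjecture}[Aval--Djenabou--McNamara {\cite[Conjectures 1.3 and 1.2]{ADM}}]\label{conj}
\leavevmode
\begin{enumerate}[\rm(1)]
\item $\Gamma(P,\omega)$ distinguishes labeled rooted trees.
\item $\Gamma^{<}(P)$ distinguishes oriented trees.
\end{enumerate}
\end{conjecture}

Part (1) was known for fair trees, in which the edges from any one vertex to its children are all of the same kind \cite[Theorem 4.4]{ADM}.
Albertin, Aval and Mlodecki \cite{AAM} then treated fair series-parallel posets, cypress trees and centipedes.
Our first theorem proves part (1) in full.

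\begin{theorem}\label{thm:labeled}
Two labeled rooted forests $(R_1,\omega_1)$ and $(R_2,\omega_2)$ satisfy $\Gamma(R_1,\omega_1)=\Gamma(R_2,\omega_2)$ if and only if they are isomorphic.
\end{theorem}

Part (2) was first asked in \cite[Problem 6.1]{HT}, and the known cases are listed in \cite[Section 3.2]{ADM}.
We do not settle it, but we prove it for two new classes.
The \textbf{incidence poset} $I(T)$ of an unrooted tree $T$ consists of the vertices and edges of $T$, with each edge lying above its two endpoints.
It is an oriented tree, and it is not series-parallel once $T$ has three or more vertices.

\begin{theorem}\label{thm:incidence}
Let $T$ be an unrooted tree and $Q$ an arbitrary poset. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Gamma^{<}(Q)=\Gamma^{<}(I(T))$.
\item $\Gamma^{\le}(Q)=\Gamma^{\le}(I(T))$.
\item $Q$ is isomorphic to $I(T)$.
\end{enumerate}
In particular, the invariant $T\mapsto\Gamma^{<}(I(T))$ distinguishes all unrooted trees.
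\end{theorem}

This invariant determines the chromatic symmetric function of $T$ (see Section \ref{sec:slope}), so the last assertion is a weak form of Stanley's conjecture.
The theorem also yields a strict extension of the result on series-parallel posets (Corollary \ref{cor:closure}).

The second class is described by the \textbf{principal filters} $\{u\mid u\ge w\}$ and the \textbf{principal ideals} $\{u\mid u\le w\}$.
It has the same exponential growth rate as the class of all oriented trees (Corollary \ref{cor:growth}).

\begin{theorem}\label{thm:two}
Suppose that an oriented tree $P$ has only one principal filter of maximum size and only one principal ideal of maximum size, and that these two sets are disjoint.
Then every oriented tree $Q$ with $\Gamma^{<}(Q)=\Gamma^{<}(P)$ is isomorphic to $P$.
\end{theorem}

Theorems \ref{thm:labeled} and \ref{thm:two} follow the scheme of \cite{HT}, also used in \cite{LW,ADM}: prove irreducibility, then apply unique factorization.
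We obtain irreducibility from a pole at a root of unity.
Theorem \ref{thm:incidence} needs a different method, based on slopes between points of the plane.

Section \ref{sec:qsym} collects facts on quasisymmetric functions, and Section \ref{sec:labeled} proves Theorem \ref{thm:labeled}.
Sections \ref{sec:slope} and \ref{sec:limbs} develop the tools for Theorem \ref{thm:incidence}, which is proved in Section \ref{sec:proof}.
Section \ref{sec:two} proves Theorem \ref{thm:two}, and Section \ref{sec:open} describes what remains open.

\section{The ring of quasisymmetric functions}\label{sec:qsym}

Let $\QSym$ be the graded $\mathbb{Q}$-algebra spanned by the \textbf{monomial quasisymmetric functions}
\[
M_\alpha\coloneqq\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell},
\]
where $\alpha=(\alpha_1,\dots,\alpha_\ell)$ runs over compositions.
It contains every $\Gamma(P,\omega)$, and $\Gamma$ is multiplicative over disjoint unions.

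\begin{proposition}[Malvenuto--Reutenauer \cite{MR}]\label{prop:ufd}
$\QSym$ is a polynomial ring. Hence $\QSym$, $\QSym[x_0]$ and $\QSym\otimes\QSym$ are unique factorization domains.
\end{proposition}

Since these rings are graded domains, every factor of a nonzero homogeneous element is homogeneous.

\begin{proposition}[McNamara--Ward {\cite[Proposition 3.7 and Corollary 4.3]{MW}}]\label{prop:mw}
For posets $P$ and $Q$, we have $\Gamma^{<}(P)=\Gamma^{<}(Q)$ if and only if $\Gamma^{\le}(P)=\Gamma^{\le}(Q)$.
In this case $P$ and $Q$ have equally many minimal elements and equally many maximal elements.
\end{proposition}

\begin{proposition}[Liu--Weselcouch {\cite[Section 3.1]{LW}}]\label{prop:eta}
There is a linear form $\eta$ on $\QSym$ such that $\eta(\Gamma^{\le}(P))$ is $1$ if $P$ has exactly one minimal element, and $0$ otherwise.
\end{proposition}

Let $\eta_k$ agree with $\eta$ in degree $k$ and vanish in the other degrees.
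We will apply it after splitting the variables into consecutive alphabets $\x_1<\dots<\x_j$.
This splitting is the iterated coproduct of $\QSym$, and it gives
\begin{equation}\label{eq:coproduct}
\Gamma^{\le}(P,\x_1,\dots,\x_j)=\sum\Gamma^{\le}(P_1,\x_1)\cdots\Gamma^{\le}(P_j,\x_j).
\end{equation}
The sum runs over the decompositions of $P$ into possibly empty sets $P_1,\dots,P_j$ such that each $P_1\cup\dots\cup P_i$ is an order ideal.

Finally, the \textbf{principal specialization} is the ring homomorphism $\ps(F)\coloneqq F(1,q,q^2,\dots)$.

\begin{lemma}\label{lem:pole}
Suppose that $F$ is a linear combination of products of quasisymmetric functions of degree less than $n$.
Then $\ps(F)$ is a rational function with no pole at a primitive $n$th root of unity.
\end{lemma}
\begin{proof}
Put $s_j=\alpha_j+\dots+\alpha_\ell$. Summing over $i_1$ and the gaps $i_j-i_{j-1}$ gives
\[
\ps(M_\alpha)=\frac{q^{s_2+\dots+s_\ell}}{(1-q^{s_1})\cdots(1-q^{s_\ell})}.
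\]
If $M_\alpha$ has degree less than $n$, then every $s_j$ is less than $n$, so the denominator does not vanish at a primitive $n$th root of unity.
\end{proof}

\section{Labeled trees and the proof of Theorem \ref{thm:labeled}}\label{sec:labeled}

Every assignment of strict and weak edges to a tree comes from a labeling.
In this section we therefore record only the kinds of the edges, and write $\Gamma(P)$ for $\Gamma(P,\omega)$.

McNamara and Ward \cite[Question 7.2]{MW} asked whether $\Gamma(P)$ is irreducible for every connected labeled poset.
The answer is positive when all edges are weak \cite[Theorem 4.19]{LW}.
We answer the question for trees with arbitrary edges.
The test at a primitive root of unity is modeled on Klyachko's Lie idempotent \cite{Kly}.

\begin{proposition}\label{prop:irred}
For every labeled oriented tree $P$, the function $\Gamma(P)$ is irreducible in $\QSym$.
\end{proposition}
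\begin{proof}
Let $n=|P|$, and let $\zeta$ be a primitive $n$th root of unity.
By Lemma \ref{lem:pole}, it is enough to show that $\ps(\Gamma(P))$ has a pole at $\zeta$.

Suppose first that $P$ is rooted, and let $h_v$ be the number of elements $u\ge v$.
Given $g$, put $\delta_v=g(v)-1$ at the root, and $\delta_v=g(v)-g(u)$ if $v$ has parent $u$.
The conditions on $g$ say that $\delta_v\ge1$ when the edge below $v$ is strict, and $\delta_v\ge0$ otherwise.
Since $\sum_v(g(v)-1)=\sum_v\delta_vh_v$, we obtain the hook formula of Bj\"orner and Wachs \cite{BW}:
\begin{equation}\label{eq:hook}
\ps(\Gamma(P))=\frac{q^{e}}{\prod_{v\in P}(1-q^{h_v})}\qquad\text{for some integer }e\ge0.
\end{equation}
The root has $h_v=n$, so there is a pole at $\zeta$.

In general, choose any vertex as a root.
An edge with parent $u$ and child $v$ then imposes one of the four conditions $g(u)<g(v)$, $g(u)\le g(v)$, $g(u)>g(v)$, $g(u)\ge g(v)$.
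For each edge of the last two kinds, substitute
\[
\mathbf{1}_{g(u)>g(v)}=1-\mathbf{1}_{g(u)\le g(v)}\qquad\text{or}\qquad
\mathbf{1}_{g(u)\ge g(v)}=1-\mathbf{1}_{g(u)<g(v)},
\]
and expand.
This writes $\Gamma(P)$ as a signed sum of generating functions of labeled rooted forests.
Exactly one of these forests is connected, and its term has a pole at $\zeta$.
The other terms have none, by Lemma \ref{lem:pole}.
\end{proof}

For $F\in\QSym$, put $F^{+}\coloneqq F(x_0,x_1,x_2,\dots)\in\QSym[x_0]$.
Setting $x_0=0$ recovers $F$.

\begin{lemma}\label{lem:shift}
Let $R$ be a labeled rooted tree.
Suppose that the subtrees joined to its root by strict edges are $S_1,\dots,S_a$, and those joined by weak edges are $W_1,\dots,W_b$. Then
\begin{equation}\label{eq:shift}
\Gamma(R)^{+}-\Gamma(R)=x_0\prod_{i=1}^{a}\Gamma(S_i)\prod_{j=1}^{b}\Gamma(W_j)^{+}.
\end{equation}
All the displayed factors are irreducible in $\QSym[x_0]$.
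Each $\Gamma(W_j)^{+}$ involves $x_0$, whereas no $\Gamma(S_i)$ does.
\end{lemma}
\begin{proof}
The left side enumerates the maps $g$ which take the value $0$, that is, which send the root to $0$.
Such a map must be positive on each $S_i$, and it may take the value $0$ on each $W_j$.
This proves \eqref{eq:shift}.
Applied to $W_j$, the same identity shows that $\Gamma(W_j)^{+}$ involves $x_0$.

The functions $\Gamma(S_i)$ are irreducible by Proposition \ref{prop:irred}.
A factorization of $\Gamma(W_j)^{+}$ into homogeneous factors of positive degree would specialize at $x_0=0$ to such a factorization of $\Gamma(W_j)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:labeled}]
Isomorphic forests clearly have the same function.
For the converse, note that by \eqref{eq:hook} two labeled rooted trees with proportional functions have equal functions.
By Propositions \ref{prop:ufd} and \ref{prop:irred}, the function of a forest thus determines the functions of its components.
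So it suffices to treat a tree $R$, and we use induction on $|R|$.

The function $\Gamma(R)$ determines the left side of \eqref{eq:shift}.
Divide it by $x_0$ and factor it in $\QSym[x_0]$.
By Lemma \ref{lem:shift}, the factors without $x_0$ give the multiset of the $\Gamma(S_i)$, and the other factors give the multiset of the $\Gamma(W_j)$.
The induction hypothesis now recovers the trees $S_i$ and $W_j$, and hence $R$.
\end{proof}

\begin{example}
Let $R$ be a root with two children, joined to it by one strict and one weak edge. Then
\[
\Gamma(R)=2M_{(1,1,1)}+M_{(1,2)}+M_{(2,1)},\qquad
\Gamma(R)^{+}-\Gamma(R)=x_0\,M_{(1)}\,(M_{(1)}+x_0).
\]
The last two factors correspond to the strict and the weak child.
Turning $R$ upside down does not change $\Gamma(R)$.
So Theorem \ref{thm:labeled} does not extend to labeled oriented trees, nor to labeled $(\N,\bowtie)$-free posets.
\end{example}

\section{Incidence posets and slope functions}\label{sec:slope}

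Let $Q$ be a poset with $n$ minimal elements, in which every element is minimal or maximal.
For an ordering $\pi=(\pi_1,\dots,\pi_n)$ of the minimal elements, let $d_i(\pi)$ be the number of non-minimal elements whose last lower cover in this ordering is $\pi_i$.
For $d=(d_1,\dots,d_n)$, let $N_d(Q)$ be the number of orderings with $d_i(\pi)=d_i$ for all $i$.
When $Q=I(T)$, the number $d_i(\pi)$ counts the neighbors of the vertex $\pi_i$ which precede it.

The numbers $N_d(Q)$ are the coefficients of Derksen's invariant \cite{Der} of an associated polymatroid.
The next proposition is a special case of the power sum expansion in \cite[Theorem 5.4]{AS}.

\begin{proposition}\label{prop:Nd}
$\Gamma^{\le}(Q)$ determines all the numbers $N_d(Q)$.
\end{proposition}
\begin{proof}
It determines $n$ by Proposition \ref{prop:mw}.
Apply $\eta_{d_1+1}\otimes\dots\otimes\eta_{d_n+1}$ to \eqref{eq:coproduct}.
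The result counts the decompositions $(Q_1,\dots,Q_n)$ in which $Q_i$ has $d_i+1$ elements and exactly one minimal element.

A minimal element of $Q$ is minimal in its block, so each $Q_i$ contains exactly one minimal element $\pi_i$ of $Q$.
Any other element of $Q_i$ lies above $\pi_i$ and has no lower cover in a later block.
Thus $\pi_i$ is its last lower cover.
Conversely, each ordering counted by $N_d(Q)$ defines such a decomposition.
\end{proof}

For points $p_i=(t_i,y_i)$ of the plane, write $\slope(p_i,p_j)\coloneqq(y_i-y_j)/(t_i-t_j)$.

\begin{definition}
The \textbf{slope function} of a forest $F$ with $k$ vertices is the rational function
\[
f_F(p_1,\dots,p_k)\coloneqq\frac{1}{k!}\sum_{\sigma}\prod_{uv\in E(F)}\slope(p_{\sigma(u)},p_{\sigma(v)}),
\]
where $\sigma$ runs over the bijections from the vertex set to $\{1,\dots,k\}$.
\end{definition}

Note that $f_F$ is a homogeneous polynomial in $y_1,\dots,y_k$ of degree $|E(F)|$.
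This degree is $k-1$ exactly when $F$ is connected.

\begin{proposition}\label{prop:slope}
For a tree $T$, the function $\Gamma^{\le}(I(T))$ determines $f_T$.
\end{proposition}
\begin{proof}
Attach a point $p_v$ to each of the $n$ vertices. We claim that
\begin{equation}\label{eq:greene}
\prod_{uv\in E(T)}\slope(p_u,p_v)=\sum_{\pi}\frac{y_{\pi_1}^{d_1(\pi)}\cdots y_{\pi_n}^{d_n(\pi)}}{(t_{\pi_2}-t_{\pi_1})\cdots(t_{\pi_n}-t_{\pi_{n-1}})}.
\end{equation}
This is a form of Greene's identity \cite{Gre}, and we check it by induction on $n$.
The case $n=1$ is trivial.
Let $w$ be a leaf with neighbor $u$, and fix an ordering of $T-w$.
Inserting $w$ between consecutive vertices $a$ and $b$ multiplies the reciprocal of the denominator by
\[
\frac{1}{t_w-t_a}-\frac{1}{t_w-t_b}.
\]
The same holds at the two ends of the ordering if the missing term is omitted.
These factors telescope to $1/(t_w-t_u)$ over the positions after $u$, where the numerator gains $y_w$.
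They telescope to $-1/(t_w-t_u)$ over the positions before $u$, where it gains $y_u$.
The total factor is $\slope(p_w,p_u)$, which proves \eqref{eq:greene}.

After symmetrization in the points, the term of $\pi$ in \eqref{eq:greene} depends only on $d(\pi)$.
Hence the numbers $N_d(I(T))$ determine $f_T$, and Proposition \ref{prop:Nd} applies.
\end{proof}

\begin{remark}
Place groups of $k_1,\dots,k_j$ points on short horizontal segments around $(1,1),\dots,(j,j)$.
As the segments shrink, $f_T$ tends to $k_1!\cdots k_j!/n!$ times the number of proper colorings of $T$ with color classes of these sizes.
So $f_T$ determines the chromatic symmetric function.
\end{remark}

Let $\V_k$ be the $\mathbb{Q}$-span of the slope functions of trees with $k$ vertices.
Put $\V=\bigoplus_{k\ge1}\V_k$, and let $\mathcal{A}$ be the symmetric algebra of $\V$.
We write $[S]$ for $f_S$ regarded as a linear element of $\mathcal{A}$.
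Evaluation at the points $p_i=(i,i)$ defines a linear form $\varepsilon_k$ on $\V_k$, and $\varepsilon_k(f_S)=1$ for every tree $S$ with $k$ vertices.

\begin{definition}
For a tree $W$ and a set $N$ of its vertices, the \textbf{cut polynomial} is
\[
\Pi(W,N)\coloneqq\sum_{C}f_C\otimes\prod_{S}[S]\ \in\ \V\otimes\mathcal{A}.
\]
Here $C$ runs over the nonempty subtrees of $W$ containing $N$, and $S$ runs over the components of $W-C$.
We abbreviate $\Pi(W,\varnothing)$ to $\Pi(W)$, and $\Pi(W,\{w\})$ to $\Pi(W,w)$.
\end{definition}

The \textbf{constant term} of $\Pi(W,N)$, meaning its component in $\V\otimes1$, is $f_W$.
Since $\varepsilon_{|W|}(f_W)=1$, we can recover $\Pi(W,N)$ from any nonzero multiple of it.

\begin{proposition}\label{prop:cut}
For a tree $T$, the function $f_T$ determines $\Pi(T)$.
\end{proposition}
\begin{proof}
Fix positive integers $k_0,\dots,k_j$ with sum $n=|T|$.
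Put $c_0=(0,-1)$, and $c_i=(i,0)$ for $1\le i\le j$.
For each $i$ let $\boldsymbol{r}_i$ be a tuple of $k_i$ variable points.
Evaluate $f_T$ at the $j+1$ groups of points $c_i+\theta\boldsymbol{r}_i$, and let $\theta\to0$.

The slopes inside a group do not depend on $\theta$.
The slopes between groups $0$ and $i$ tend to $1/i$, and those between two distinct groups $i,i'\ge1$ tend to $0$.
Hence the limit is
\[
\frac{k_0!\cdots k_j!}{n!}\sum_{(V_0,\dots,V_j)}\ \prod_{i=1}^{j}i^{-e(V_0,V_i)}\prod_{i=0}^{j}f_{T[V_i]}(\boldsymbol{r}_i).
\]
The sum runs over the ordered partitions of the vertex set with $|V_i|=k_i$ and no edge between two of the sets $V_1,\dots,V_j$.
Here $T[V_i]$ is the induced forest, and $e(V_0,V_i)$ counts the edges between $V_0$ and $V_i$.

Keep the part which has degree $k_i-1$ in the $y$-coordinates of $\boldsymbol{r}_i$ for every $i$.
This selects the partitions in which every $T[V_i]$ is connected.
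For these, $V_1,\dots,V_j$ are the components of $T-V_0$, and $e(V_0,V_i)=1$.
Up to a known nonzero constant, we have thus found
\[
\sum f_C\otimes f_{S_1}\otimes\dots\otimes f_{S_j},
\]
summed over the subtrees $C$ and the orderings $S_1,\dots,S_j$ of the components of $T-C$ with the prescribed sizes.
Multiplying the last $j$ factors in $\mathcal{A}$, dividing by $j!$, and summing over all $(k_0,\dots,k_j)$ gives $\Pi(T)$.
\end{proof}

\section{Limbs of trees}\label{sec:limbs}

In this section and the next, trees are graphs, and a rooted tree is a tree with a distinguished vertex.
The \textbf{type} of a tree is its isomorphism class with any root forgotten.
The \textbf{rooted type} takes the root into account.

Deleting an edge of a tree $W$ leaves two components $S$ and $W-S$, called \textbf{limbs}.
Each is rooted at its endpoint of the deleted edge.
The \textbf{branches} at a vertex $w$ are the components of $W-w$.
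Any two limbs are nested, or are disjoint, or have disjoint complements.
Consequently, two limbs avoiding a common vertex are nested or disjoint.

Recall that either $W$ splits into two limbs of equal size, or there is exactly one vertex all of whose branches have fewer than $|W|/2$ vertices.
We call such a vertex the \textbf{centroid}.

Statements like the next one go back to work on pseudo-similar vertices \cite{HP,KKC}. We include a proof.

\begin{lemma}\label{lem:limb}
Let $W$ be obtained by joining the roots of two rooted trees $S$ and $X$ by an edge.
Then the rooted type of $X$ is determined by the rooted type of $S$ together with the types of $X$ and $W$.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be limbs of $W$ of the same rooted type, whose complements $X$ and $X'$ have the same type.
We show by induction on $|W|$ that $X$ and $X'$ have the same rooted type.
This is clear if $S'=S$ or $S'=X$.
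Otherwise the roots $a$ and $a'$ considered below lie in a nonempty subtree $Z$, in one of two ways.

Suppose that $X\cap X'=\varnothing$.
Put $Z=S\cap S'$, and let $a$ and $a'$ be the roots of $S$ and $S'$.
The limbs of $S$ which avoid $a$ and have $|X|$ vertices are $X'$ and the limbs of $Z$ of that size avoiding both $a$ and $a'$.
The corresponding limbs of $S'$ are $X$ and the same limbs of $Z$.
Since $(S,a)\cong(S',a')$, the rooted types of $X$ and $X'$ agree.

Suppose that $S\cap S'=\varnothing$.
Put $Z=X\cap X'$, and let $a$ and $a'$ be the roots of $X$ and $X'$.
Then $X$ is obtained by joining $S'$ to $(Z,a')$, and $X'$ by joining $S$ to $(Z,a)$.
As $X\cong X'$, the induction hypothesis gives an automorphism $\gamma$ of $Z$ with $\gamma(a)=a'$.

We may arrange that also $\gamma(a')=a$.
Indeed, assume $a\ne a'$, and hang $Z$ from the midpoint of a longest path, which $\gamma$ fixes.
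Then $a$ and $a'$ have the same depth, so they lie in different branches $Y$ and $Y'$ at their last common ancestor, and $\gamma(Y)=Y'$.
Use $\gamma$ on $Y$, its inverse on $Y'$, and the identity elsewhere.
This automorphism, together with a rooted isomorphism $S'\to S$, gives $(X,a)\cong(X',a')$.
\end{proof}

A linear form $\xi$ on $\V_k$, taken to be zero on the other summands of $\V$, extends to a derivation $\partial_\xi$ of $\mathcal{A}$.
We let $\partial_\xi$ act on the second factor of $\V\otimes\mathcal{A}$.

\begin{lemma}\label{lem:prune}
Let $W$ be a tree and $\xi$ a linear form on $\V_k$.
\begin{enumerate}[\rm(a)]
\item We have
\[
\partial_\xi\Pi(W,N)=\sum_S\xi(f_S)\,\Pi(W-S,N\cup\{w_S\}),
\]
where $S$ runs over the limbs of size $k$ avoiding $N$, and $w_S$ is the root of $W-S$.
In particular, $\Pi(W,N)$ determines the number of such limbs.
\item Suppose that $2k<|W|$, and let $j$ be the number of limbs $S$ of size $k$ with $\xi(f_S)\neq0$.
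Deleting all of them leaves a nonempty tree $W_\xi$.
Let $N_\xi$ be the set of vertices of $W_\xi$ at which they were attached.
Then $\Pi(W)$ determines $j$ and $\Pi(W_\xi,N_\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every component of $W-C$ is a limb.
A limb $S$ is such a component exactly when $w_S\in C\subseteq W-S$.
The Leibniz rule now gives the formula.
For the last claim, take $\xi=\varepsilon_k$ and apply $\varepsilon_{|W|-k}$ to the constant term.

(b) Since $2k<|W|$, distinct limbs of size $k$ are disjoint and non-adjacent.
So $W_\xi$ is a nonempty tree.
The operator $\partial_\xi^{j}$ kills the term of $C$ unless all $j$ limbs are components of $W-C$, that is, unless $N_\xi\subseteq C\subseteq W_\xi$.
Therefore $\partial_\xi^{j}\Pi(W)$ is a nonzero multiple of $\Pi(W_\xi,N_\xi)$, and $\partial_\xi^{j+1}\Pi(W)=0$.
\end{proof}

We call the operation in (b) \textbf{pruning} by $\xi$.

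\section{The proof of Theorem \ref{thm:incidence}}\label{sec:proof}

The main step is the following statement about graphs.

\begin{theorem}\label{thm:slope}
A tree $T$ is determined up to isomorphism by its slope function $f_T$.
\end{theorem}

We use induction on $n=|T|$, the case $n=1$ being trivial.
Fix $n\ge2$, and assume the theorem for trees with fewer than $n$ vertices.

Non-isomorphic trees of size $k<n$ then have non-proportional slope functions, because $\varepsilon_k$ takes the value $1$ on all of them.
There are only finitely many such trees.
Hence, for each tree $X$ of size $k<n$, we can fix a linear form $\xi_X$ on $\V_k$ with
\[
\xi_X(f_S)=0\iff S\cong X\qquad(|S|=k).
\]
If $2k<n$, comparing the numbers of limbs removed in pruning by $\varepsilon_k$ and by $\xi_X$ shows that $\Pi(T)$ determines the number of limbs of $T$ of type $X$.

\begin{lemma}\label{lem:rooted}
If $|W|<n$, then $\Pi(W,w)$ determines the rooted type of $(W,w)$.
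\end{lemma}
\begin{proof}
We use induction on $|W|$, and may assume $|W|\ge2$.
The constant term gives the type of $W$.
Lemma \ref{lem:prune}(a) gives the largest size $k$ of a limb avoiding $w$, which is the largest size of a branch at $w$.
If $2k<|W|$, then $w$ is the centroid and we are done.

Otherwise there is only one such limb $X$ of size $k$.
For every linear form $\xi$ on $\V_k$ we have $\partial_\xi\Pi(W,w)=\xi(f_X)\Pi(W-X,w)$.
This gives the type of $X$ and, by induction, the rooted type of $(W-X,w)$.
Lemma \ref{lem:limb} gives the rooted type of $X$, and hence that of $(W,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
By Proposition \ref{prop:cut}, we know $\Pi(T)$.
Hence we know the largest size $b\le n/2$ of a limb of $T$, and the number $m$ of limbs of that size.
Denote these limbs by $(B_1,u_1),\dots,(B_m,u_m)$.

If $2b=n$, then $m=2$ and $T$ is obtained by joining $u_1$ to $u_2$; in this case put $A=\varnothing$.
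If $2b<n$, then the $B_i$ are the largest branches at the centroid $v$.
In this case let $A$ be the rest of $T$, rooted at $v$.
Pruning by $\varepsilon_b$ gives $\Pi(A,v)$, so the rooted type of $A$ is known by Lemma \ref{lem:rooted}.

It remains to find the multiset of rooted types of the $B_i$.
The limbs of size $n-b$ are the $T-B_i$, so Lemma \ref{lem:prune}(a) gives
\begin{equation}\label{eq:sum}
\partial_{\varepsilon_{n-b}}\Pi(T)=\sum_{i=1}^{m}\Pi(B_i,u_i).
\end{equation}
This settles the case $m=1$. Assume from now on that $m\ge2$.

\medskip\noindent\emph{Step 1: reduction to the case where all $B_i$ have the same type.}
If $2b<n$, the types of the $B_i$ are known.
Suppose that at least two types occur, and let $X$ be one of them.
Pruning by $\xi_X$ gives $\Pi(W,v)$, where $W$ consists of $A$ and the $B_i$ of type $X$.
Since $|W|<n$, Lemma \ref{lem:rooted} gives the rooted types of these $B_i$.
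Letting $X$ vary finishes this case.

If $2b=n$, then for every linear form $\xi$ on $\V_b$ we know
\[
\partial_\xi\Pi(T)=\xi(f_{B_1})\Pi(B_2,u_2)+\xi(f_{B_2})\Pi(B_1,u_1).
\]
Applying $\xi$ to the constant term gives $2\xi(f_{B_1})\xi(f_{B_2})$.
The forms $\xi_X$ therefore reveal the types of $B_1$ and $B_2$.
If these differ, the choices $\xi=\xi_{B_1}$ and $\xi=\xi_{B_2}$ give the two polynomials $\Pi(B_i,u_i)$, and we are done.

So we may assume that all $B_i$ have the same known type $B$. We may also assume $b\ge2$.

\medskip\noindent\emph{Step 2: long limbs and their stumps.}
A limb of $T$ with fewer than $b$ vertices is either a limb of $A$ avoiding $v$, or a limb of some $B_i$ avoiding $u_i$.
Since $A$ is known, we know the multiset of types of the limbs of the second kind.
Let $k$ be their largest size.
If $2k<b$, then each $u_i$ is the centroid of $B_i$, and we are done.

Suppose that $2k\ge b$.
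Each $B_i$ has at most one limb of size $k$ avoiding $u_i$, and such a limb $X_i$ is a branch at $u_i$.
Call $B_i$ \textbf{long} if $X_i$ exists, and call $S_i=B_i-X_i$, rooted at $u_i$, its \textbf{stump}.
The multiset of types of the $X_i$ is known.
By Lemma \ref{lem:limb}, the rooted type of a long $B_i$ is determined by the rooted type of $S_i$ and the type of $X_i$.

Applying $\partial_\xi$ to \eqref{eq:sum}, for a linear form $\xi$ on $\V_k$, gives
\[
\sum_{B_i\text{ long}}\xi(f_{X_i})\,\Pi(S_i,u_i).
\]
Suppose that $m=2$, and that either only one $B_i$ is long or $X_1\not\cong X_2$.
Then $\xi=\varepsilon_k$ in the first case, and the forms $\xi_{X_i}$ in the second, isolate each $\Pi(S_i,u_i)$.
So the long $B_i$ are determined.
If one $B_i$ remains, it is found by subtraction from \eqref{eq:sum}.
We may therefore assume that
\begin{equation}\label{eq:assume}
m\ge3,\quad\text{or}\quad m=2\text{ and both }B_i\text{ are long with }X_1\cong X_2.
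\end{equation}

\medskip\noindent\emph{Step 3: pruning inside the long limbs.}
Let $\xi$ be a linear form on $\V_k$ which is nonzero on at least one $f_{X_i}$.
Pruning $T$ by $\xi$ gives $\Pi(W,N)$ for a tree $W$ with $|W|<n$, so the type of $W$ is known.
The tree $W$ consists of the pruned part $A'$ of $A$, some number $h$ of intact limbs $B_i$, and $m-h\ge1$ stumps.
The rooted type of $A'$ and the number $h$ are known, and $N$ contains the root of each stump.

We claim that the rooted types of these stumps and intact limbs are determined, as multisets.
By \eqref{eq:assume}, if $h\ge1$ then $m\ge3$, so the centroid $v$ of $T$ exists.

If $h\ge2$, then $|W|>2b$ and $v$ is the centroid of $W$.
The required rooted types are those of the branches of $W$ at $v$, with the branches of $A'$ discarded.

If $h=0$, there are at least two stumps, each of size $b-k$.
When $A=\varnothing$, they are the two limbs of $W$ of that size.
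Otherwise a limb of $W$ containing $v$ also contains a whole stump, so it has more than $b-k$ vertices.
The limbs of $W$ of size $b-k$ are thus the stumps and the limbs of $A'$ of that size avoiding $v$.
Discarding the latter, which are known, gives the rooted types of the stumps.

If $h=1$, let $B_1$ be the intact limb.
There are at least two stumps, so every limb of $W$ containing $v$ contains a whole stump and meets $N$.
Hence $B_1$ is the only limb of $W$ of size $b$ avoiding $N$.
The constant term of $\partial_{\varepsilon_b}\Pi(W,N)$ is therefore $f_{W-B_1}$, which gives the type of $W-B_1$.
The argument for $h=0$, applied to $W-B_1$, gives the rooted types of the stumps.
Thus the rooted type of $(W-B_1,v)$ is known, and Lemma \ref{lem:limb} gives that of $B_1$.
This proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
If all $X_i$ have the same type, apply Step 3 with $\xi=\varepsilon_k$.
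We obtain the $B_i$ which are not long, and the stumps of the long ones.
By Step 2, this determines all the $B_i$.

Otherwise apply Step 3 with $\xi=\xi_X$, for each type $X$ occurring among the $X_i$.
The intact limbs are the $B_i$ which are not long and those with $X_i\cong X$.
Letting $X$ vary again determines all the $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incidence}]
Conditions (1) and (2) are equivalent by Proposition \ref{prop:mw}, and (3) implies both.
Assume (2). We may suppose that $n=|T|\ge2$.

The poset $Q$ has $2n-1$ elements, of which $n$ are minimal and $n-1$ are maximal.
It is connected, because $\Gamma^{\le}(Q)$ is irreducible by Proposition \ref{prop:irred}.
So no element is both minimal and maximal, and hence every element is one or the other.
By Proposition \ref{prop:Nd}, $N_d(Q)=N_d(I(T))$ for all $d$.

These numbers vanish unless $d_1=0$, so each maximal element of $Q$ covers at least two elements.
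Moreover, $\sum_d d_nN_d(Q)$ is $(n-1)!$ times the number of cover relations in $Q$.
That number is therefore $2n-2$, as for $I(T)$, and each maximal element covers exactly two elements.
Thus $Q$ is the incidence poset of a connected multigraph with $n$ vertices and $n-1$ edges, that is, of a tree $T'$.
Proposition \ref{prop:slope} gives $f_{T'}=f_T$, and Theorem \ref{thm:slope} gives $T'\cong T$.
\end{proof}

The one-point poset is an incidence poset.
So the next corollary contains the series-parallel theorem of \cite{LW}, whose argument we follow.

\begin{corollary}\label{cor:closure}
Let $P$ be built from incidence posets of trees by taking duals, disjoint unions and ordinal sums.
Then every poset $Q$ with $\Gamma^{<}(Q)=\Gamma^{<}(P)$ is isomorphic to $P$.
\end{corollary}
\begin{proof}
We work with $\Gamma^{\le}$ and check that each operation preserves the stated property.
Passing to the dual only reverses the compositions indexing the $M_\alpha$.

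By \cite[Corollary 4.20]{LW}, the irreducible factors of $\Gamma^{\le}(Q)$ are the functions of the components of $Q$.
So if $P=P_1\sqcup P_2$, then $Q=Q_1\sqcup Q_2$ with $\Gamma^{\le}(Q_i)=\Gamma^{\le}(P_i)$.
No scalars intervene, since the weak function of a poset of size $k$ has coefficient $1$ at $M_{(k)}$.

Let $P$ be the ordinal sum $P_1\oplus P_2$.
The coefficient of $M_{(|P_1|,|P_2|)}$ counts the order ideals of size $|P_1|$, so $Q$ has only one such ideal $Q_1$.
Every maximal element of $Q_1$ lies below every minimal element of $Q_2=Q\setminus Q_1$, since otherwise exchanging them would give a second ideal.
Hence $Q=Q_1\oplus Q_2$.
Comparing the terms of bidegree $(|P_1|,|P_2|)$ in \eqref{eq:coproduct} gives $\Gamma^{\le}(Q_i)=\Gamma^{\le}(P_i)$.
\end{proof}

\section{The proof of Theorem \ref{thm:two}}\label{sec:two}

A \textbf{pointed tree} $(S,s)$ is an oriented tree with a distinguished element.
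For two alphabets $\x<\x'$, write
\[
\Gamma^{\le}(S,\x,\x')=L_{S,s}(\x;\x')+U_{S,s}(\x;\x'),
\]
where $L_{S,s}$ collects the maps sending $s$ into the lower alphabet $\x$.
Both summands lie in $\QSym\otimes\QSym$.

\begin{lemma}\label{lem:pointed}
A product $\prod_iL_{S_i,s_i}\prod_jU_{S'_j,s'_j}$ determines the multisets of pointed trees $(S_i,s_i)$ and $(S'_j,s'_j)$.
\end{lemma}
\begin{proof}
Setting $\x'=0$ in $L_{S,s}$, or $\x=0$ in $U_{S,s}$, gives $\Gamma^{\le}(S)$.
So both are irreducible by Proposition \ref{prop:irred}, and each determines the other.
The two kinds of factors can be told apart, since only $L_{S,s}$ vanishes at $\x=0$.
They are normalized by having coefficient $1$ at $M_{(|S|)}$ in the relevant alphabet.
By unique factorization, the product determines its factors.

It remains to show that $L_{S,s}$ determines $(S,s)$, and we use induction on $|S|$.
Insert a new variable $z$ between $\x$ and $\x'$.
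The difference $L_{S,s}(\x,z;\x')-L_{S,s}(\x;z,\x')$ enumerates the maps sending $s$ to the position of $z$.
Its coefficient of $z^1$ is
\[
\prod_{c\lessdot s}L_{S_c,c}\prod_{c\gtrdot s}U_{S_c,c},
\]
where $S_c$ is the component of $S-s$ containing $c$.
The first paragraph and the induction hypothesis recover these pointed trees, and hence $(S,s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $C$ be the largest principal filter of $P$ and $D$ the largest principal ideal.
Regard $P-C$ as a forest of pointed trees, each pointed at its unique element adjacent to $C$.
Do the same for $P-D$.

For any oriented tree, take three alphabets in \eqref{eq:coproduct} and apply $\eta_k$ to the middle one.
This selects the decompositions whose middle block has $k$ elements and a unique minimal element.
Such a block lies in a principal filter, so the result vanishes when $k$ exceeds the maximum size of a principal filter.
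When $k$ equals that maximum, the middle block is a largest principal filter $C'$.
The first block may then be any order ideal of the complement which contains all the elements adjacent to $C'$.
So the result is
\[
\sum_{C'}\ \prod_{(S,s)}L_{S,s},
\]
where $(S,s)$ runs over the pointed components of the complement of $C'$.
The coefficient of the highest power of $x_1$ counts the filters $C'$.

It follows that $Q$ also has a unique largest principal filter $C'$, with $|C'|=|C|$.
By Lemma \ref{lem:pointed}, $Q-C'\cong P-C$ as pointed forests.
Dually, $Q$ has a unique largest principal ideal $D'$, with $|D'|=|D|$ and $Q-D'\cong P-D$.
Since $D\subseteq P-C$, the order ideal $Q-C'$ contains a principal ideal of size $|D|$, which must be $D'$.
Thus $Q$ satisfies the same hypothesis as $P$.

It now suffices to reconstruct $P$ from $|C|$, $|D|$ and the two pointed forests.
In $P-C$, let $(S,s)$ be the component containing the principal ideal of size $|D|$.
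In $P-D$, locate $C$ as the principal filter of size $|C|$, and let $(Y,y)$ be the component containing it.
Let $c$ be the element of $C$ nearest to $y$.
Since $D\subseteq S$, the tree $P-S$ consists of the elements of $Y$ whose path to $y$ passes through $c$.
Finally, $P$ is obtained from $S$ and $P-S$ by adding the edge $s\lessdot c$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $a_n$ be the number of oriented trees with $n$ elements, and $r_n$ the number of those satisfying the hypothesis of Theorem \ref{thm:two}, both up to isomorphism.
Then $\lim_{n\to\infty}r_n^{1/n}=\limsup_{n\to\infty}a_n^{1/n}$.
\end{corollary}
\begin{proof}
Take a zigzag $u_0<v_1>u_1<\dots>u_j<v_{j+1}$ with $j\ge1$.
For $1\le i\le j$, attach an arbitrary oriented tree $Q_i$ of size $m$ by making one of its elements cover $u_i$.
Add at least $m+2$ leaves above $u_0$, and at least $m+2$ leaves below $v_{j+1}$.
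The principal filter of $u_0$ and the principal ideal of $v_{j+1}$ are disjoint and have at least $m+4$ elements.
All other principal filters and ideals have at most $m+3$ elements.

So the hypothesis holds, and the sequence $(Q_1,\dots,Q_j)$ can be read off from the resulting tree.
Hence $r_n\ge a_m^{j}$ whenever $n\ge j(m+2)+2m+6$.
This gives $\liminf r_n^{1/n}\ge a_m^{1/(m+2)}$ for every $m$, and the claim follows since $r_n\le a_n$.
\end{proof}

\section{Open problems}\label{sec:open}

Conjecture \ref{conj}(2) remains open.
In the proof of Theorem \ref{thm:incidence}, connected pieces were separated from disconnected ones by their degree in the $y$-coordinates.
No grading can do this for all oriented trees.
Indeed, the three oriented trees of size three satisfy
\[
\Gamma^{<}(\vee)+\Gamma^{<}(\wedge)-\Gamma^{<}(\text{chain})=M_{(1)}M_{(1,1)},
\]
and the right side is the function of a disconnected poset.
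The following case is the closest to Theorem \ref{thm:incidence}.

\begin{problem}
Does $\Gamma^{<}$ distinguish the oriented trees in which every element is minimal or maximal?
\end{problem}

The method of Proposition \ref{prop:irred} also has a limit.
The Schur function $s_{(2,2)}$ comes from a connected labeled poset, but its principal specialization has no pole at a primitive fourth root of unity.

\begin{problem}[McNamara--Ward {\cite[Question 7.2]{MW}}]
Extend Proposition \ref{prop:irred} to all connected labeled posets, or find a counterexample.
\end{problem}

\end{document}
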